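\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf u}
\newcommand{\bd}{\mathbf d}
\newcommand{\bh}{\mathbf h}
\newcommand{\bb}{\mathbf b}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bn}{\mathbf n}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Singular set of Ericksen-Leslie]{On the singular set of Ericksen-Leslie system in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simplified Ericksen-Leslie system on a bounded planar domain, with the no-slip condition for the velocity and a time-dependent Dirichlet condition for the director. Its global weak solution is known to be regular except at finitely many times. We prove that the velocity belongs to $L^p_tL^\infty_x$ for every $p<2$, across the singular times. We deduce that there are only finitely many singular points in space-time, boundary included, and that the energy lost at each of them is a positive integer multiple of $8\pi$. This answers a question of Lin and Wang, which was posed for time-independent boundary data.
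\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the singularities of the model for nematic liquid crystal flow introduced by Lin \cite{Lin}. Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain with boundary $\Gamma$, let $0<T<\infty$, and put $Q_T=\Omega\times(0,T)$, $\Gamma_T=\Gamma\times(0,T)$. The velocity $\bu:Q_T\to\mathbb R^2$, the pressure $P$ and the director $\bd:Q_T\to\mathbb S^2$ satisfy
\begin{equation}\label{EL}
\begin{cases}
\partial_t\bu-\Delta\bu+\bu\cdot\nabla\bu+\nabla P=-\Div(\nabla\bd\odot\nabla\bd),\\
\Div\bu=0,\\
\partial_t\bd+\bu\cdot\nabla\bd=\Delta\bd+|\nabla\bd|^2\bd,
\end{cases}\quad\text{in }Q_T,
\end{equation}
where $(\nabla\bd\odot\nabla\bd)_{ij}=\partial_i\bd\cdot\partial_j\bd$, together with
\begin{equation}\label{IB}
(\bu,\bd)=(0,\bh)\ \text{ on }\Gamma_T,\qquad(\bu,\bd)|_{t=0}=(\bu_0,\bd_0).
\end{equation}
Let $\bH$ and $\bV$ be the closures, in $L^2$ and $H^1_0$, of the smooth compactly supported solenoidal fields. We assume throughout that $|\bh|=1$ and
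\begin{equation}\label{data}
\bh,\partial_t\bh\in L^2_tH^{\frac32}_x(\Gamma_T),\quad(\bu_0,\bd_0)\in\bH\times H^1(\Omega,\mathbb S^2),\quad\bd_0|_\Gamma=\bh(0).
\end{equation}

For the heat flow of harmonic maps on surfaces, Struwe \cite{Struwe} and Chang \cite{Chang} constructed global solutions with finitely many singular \emph{points}. The energy lost at such a point was identified by Qing \cite{Qing} and Ding-Tian \cite{DT}. Less is known for \eqref{EL}. When $\bh$ is independent of $t$, Lin-Lin-Wang \cite{LLW} obtained a global weak solution with finitely many singular \emph{times}, and Lin-Wang \cite{LW0} proved its uniqueness. See Hong \cite{Hong}, Xu-Zhang \cite{XZ}, Hong-Xin \cite{HX}, Huang-Lin-Wang \cite{HLW} and Wang-Wang \cite{WW} for the whole plane and for more general models. Liu-Wang-Zhang-Zhou \cite[Theorem 2.1]{LWZZ} extended the existence theorem to all data satisfying \eqref{data}. Singularities do occur, by Chang-Ding-Ye \cite{CDY} and Lai-Lin-Wang-Wei-Zhou \cite{LLWWZ}.

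Lin-Wang \cite[Question 2.8 (1)]{LW1} asked whether the solution of \cite{LLW} has finitely many singularities. To our knowledge this has remained open.\footnote{A discrete singular set is mentioned in the summary of \cite{LLW} given in the introduction of \cite{LSWZ}. It is not part of the theorem of \cite{LLW} as restated in \cite[Theorem 2.7]{LW1}, and we know of no earlier proof.} We have two aims:
\begin{itemize}
\item[(i)] to answer this question affirmatively for all data \eqref{data}, and to show that the energy lost at each singular point is quantized (Theorem \ref{main});
\item[(ii)] to prove the estimate behind this, $\bu\in L^p_tL^\infty_x(Q_T)$ for $p<2$ (Theorem \ref{velocity}).
\end{itemize}

Three obstacles are absent from Struwe's argument.
\begin{itemize}
\item[1)] The local energy flux contains $|\bu||\nabla\bd|^2$. The dissipation bounds the velocity of a bubble of size $\lambda$ only by $\|\nabla\bu\|_2|\log\lambda|^{1/2}$. So a small cluster of bubbles might travel infinitely far in finite time, and accumulate on a continuum.
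\item[2)] To exclude this, we must control the energy that a cluster can release, however close it is to $\Gamma$.
\item[3)] The usual bound on the pressure requires $\nabla^2\bd\in L^2$, which fails at a singular time.
\end{itemize}

For 1), we compare two nearby times at which each bubble is either fairly large or extremely small. The small bubbles have almost exactly quantized energy at both times, so they cancel from the global energy identity. It follows that the dissipation at high frequencies between the two times is bounded by a single frequency band at the first time. An iteration turns this into decay.

For 2), we prove a quantitative quantization estimate up to the boundary. On the closed domain $\mathbb S^2$ such estimates are due to Topping \cite{Topping} and Waldron \cite{Waldron}. We borrow from \cite{Topping} the use of the Hopf differential to separate the holomorphic and antiholomorphic energies. We also use the conservation law and Lorentz space estimates for maps into spheres (see H\'elein \cite{Helein} and Lin-Rivi\`ere \cite{LR}).

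For 3), we localize the kinetic energy by a self-adjoint operator on $\bH$, so that the pressure never appears.

As in \cite{LWZZ}, the physical constants in \eqref{EL} have been set equal to one.

\section{Singular set of weak solutions}

In this section we state the main theorem and reduce it to the velocity estimate of Section 3. Write $\Omega_r(x)=\Omega\cap B_r(x)$, let $\bn$ be the outer unit normal, and set
$$\tau=\Delta\bd+|\nabla\bd|^2\bd,\qquad\mathcal E(t)=\int_\Omega(|\bu|^2+|\nabla\bd|^2)(t),\qquad W(t)=\int_\Gamma\partial_\bn\bd\cdot\partial_t\bh.$$

\begin{definition}\label{def}{\rm
A weak solution of \eqref{EL}--\eqref{IB} is \emph{almost regular} if $\bu\in L^2(0,T;\bV)$, the map $(\bu,\bd):[0,T]\to\bH\times H^1(\Omega,\mathbb S^2)$ is weakly continuous, and there are $0=T_0<\dots<T_L=T$ with $\bd\in L^2(T_{i-1},t;H^2)$ whenever $T_{i-1}<t<T_i$.

A point $(x,t)\in\overline\Omega\times(0,T]$ is \emph{regular} if $\nabla^2\bd\in L^2(\Omega_r(x)\times(t-r^2,t))$ for some $r>0$, and \emph{singular} otherwise.}
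\end{definition}

The solution constructed in the proof of \cite[Theorem 2.1]{LWZZ} is almost regular, and so is that of \cite{LLW}. Thus an almost regular solution exists for all data \eqref{data}.

\begin{theorem}\label{main}
Assume \eqref{data}. Every almost regular solution has only finitely many singular points $(x_j,t_j)\in\overline\Omega\times(0,T]$, $1\le j\le\ell$. There are integers $k_j\ge1$ such that, for every $t_*\in(0,T]$,
\begin{equation}\label{measure}
(|\bu|^2+|\nabla\bd|^2)(t)\,dx\rightharpoonup(|\bu|^2+|\nabla\bd|^2)(t_*)\,dx+8\pi\sum_{t_j=t_*}k_j\delta_{x_j}
\end{equation}
as Radon measures on $\overline\Omega$ when $t\uparrow t_*$. Moreover, for $0\le t\le T$,
\begin{equation}\label{balance}
\mathcal E(t)+2\int_{Q_t}(|\nabla\bu|^2+|\tau|^2)+8\pi\sum_{t_j\le t}k_j=\mathcal E(0)+2\int_0^tW.
\end{equation}
In particular, $\ell$ is bounded in terms of the data, and $\ell\le\mathcal E(0)/8\pi$ if $\bh$ is independent of $t$.
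\end{theorem}

Let us comment on the statement.

\begin{remark}{\rm
1) By \eqref{measure}, the singular points are exactly the points where energy concentrates, as in \cite{LLW,LWZZ}. Near any other point $(\bu,\nabla\bd)\in L^4$. This is what the H\"older estimates for $\bd$ in \cite[Lemmas 2.5 and 2.6]{LWZZ} require.\\
2) The conclusion is of the best possible form. With a small constant in front of the elastic stress, any finite subset of $\Omega$ is the blow-up set of some solution, with all $k_j=1$ \cite{LLWWZ}.\\
3) We do not decide whether some $x_j$ can lie on $\Gamma$, or whether Theorem \ref{velocity} holds for $p=2$. Since the pressure is nonlocal, we also do not claim smoothness in time across $t_j$ at regular points.}
\end{remark}

\subsection{A priori estimates on energy}
We write $\|\cdot\|_p$ and $\la\cdot,\cdot\ra$ for the norm of $L^p(\Omega)$ and the $L^2$ pairing, and we sum over repeated spatial indices. Set
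$$J_k=\bd\times\partial_k\bd,\quad\zeta=\bd\times\tau,\quad S=\nabla\bd\odot\nabla\bd-\tfrac12|\nabla\bd|^2I,\quad E(\bd)=\tfrac12\|\nabla\bd\|_2^2.$$
Then $|J|=|\nabla\bd|$, $|\zeta|=|\tau|$, and
\begin{equation}\label{alg}
\Div J=\zeta,\quad\partial_k\bd=J_k\times\bd,\quad\Delta\bd=\tau+J_k\times\partial_k\bd,\quad\partial_iS_{ik}=\zeta\cdot J_k.
\end{equation}
Let $\bh_E(t)$ be the harmonic extension of $\bh(t)$. Put
$$m(t)=1+\|\zeta(t)\|_2+\|\nabla\bu(t)\|_2+\|\partial_t\bh_E(t)\|_{H^2}$$
if $(\bu,\bd)(t)\in\bV\times H^2$, and $m(t)=\infty$ otherwise.

Let $A$ be the Stokes operator and $\mathbb P$ the Leray projection. For $\sigma\ge2$, let $\Pi_\sigma$ be the spectral projection onto eigenvalues at most $\sigma^2$. It refers to $A$ for velocities, and to the Dirichlet Laplacian for $\mathbb R^3$-valued maps. Agmon's inequality, elliptic regularity and a dyadic decomposition give, for $f=\Pi_\sigma f$,
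\begin{equation}\label{bern}
\|f\|_\infty\le C\sigma\|f\|_2,\quad\|\nabla f\|_\infty\le C\sigma\|\nabla f\|_2,\quad\|f\|_\infty\le C\sqrt{\log\sigma}\,\|\nabla f\|_2.
\end{equation}
For $f\in H^1_0$, or $f\in\bV$ in the Stokes case, $\|f-\Pi_\sigma f\|_2\le\sigma^{-1}\|\nabla f\|_2$. The powers $(-\Delta)^{1/6}$ and $A^{1/6}$ have domains $H^{1/3}$ and $H^{1/3}\cap\bH$ (see \cite{FM}). Hence, whatever the boundary values of $f$, and with $f\in\bH$ in the Stokes case,
\begin{equation}\label{frac}
\|f-\Pi_\sigma f\|_2\le C\sigma^{-\frac13}\|f\|_{W^{1,3/2}}.
\end{equation}
We will also use the elementary fact that
\begin{equation}\label{split}
|f|\le2,\ \ f=f_1+f_2\quad\Longrightarrow\quad\|f\|_2^2\le C(\|f_1\|_2^2+\|f_2\|_1).
\end{equation}

From now on $I$ is one of the intervals $(T_{i-1},T_i)$. Away from its right endpoint we have $(\bu,\nabla\bd)\in L^4_{t,x}$, $\partial_t\bd\in L^2_{t,x}$ and $\partial_t\bu\in L^2_t\bV'$. So $(\bu,\bd)$ is continuous from $[T_{i-1},T_i)$ into $\bH\times H^1$, and for $\varphi\in\bV$,
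\begin{gather}
\bd\times\partial_t\bd=\zeta-\bu\cdot J,\label{deq}\\
\la\partial_t\bu,\varphi\ra+\la\nabla\bu,\nabla\varphi\ra+\la\bu\cdot\nabla\bu,\varphi\ra+\la\zeta,\varphi\cdot J\ra=0.\label{ueq}
\end{gather}

\begin{lemma}\label{energy}
On $I$ we have
\begin{equation}\label{en}
\tfrac12\mathcal E'+\|\zeta\|_2^2+\|\nabla\bu\|_2^2=W.
\end{equation}
There is a constant $C_0$, depending only on the data, such that
$$\sup_{[0,T]}\big(\mathcal E+\|\bh_E\|_{H^2}^2\big)+\int_0^Tm^2\le C_0.$$
Moreover, $|W|\le Cm^2$, $\|\partial_t\bd\|_{3/2}\le Cm$ and $\|\Pi_\sigma\partial_t\bu\|_2\le C\sigma m$.
\end{lemma}

\begin{proof}
Multiply the equation for $\bd$ by $\Delta\bd$ and take $\varphi=\bu$ in \eqref{ueq}. This gives \eqref{en}. By \eqref{data}, $\bh_E$ is bounded in $H^2$. With $\eta=\bh_E\times\partial_t\bh_E$,
$$W=\int_\Gamma\bn_kJ_k\cdot\eta=\la\zeta,\eta\ra+\la J,\nabla\eta\ra,\qquad|W|\le C(\|\zeta\|_2+\|\nabla\bd\|_2)\|\partial_t\bh_E\|_{H^2}.$$
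Gronwall's inequality, with weak lower semicontinuity at each $T_i$, yields $C_0$. The last two bounds follow from \eqref{deq}, \eqref{ueq}, \eqref{bern} and $\|\bu\|_4^2+\|\bu\|_6\le Cm$.
\end{proof}

Below, constants $C$ may depend on $\Omega$, $T$ and $C_0$.

\subsection{Estimates at a fixed time}
In this subsection $\bd\in H^2(\Omega,\mathbb S^2)$ is any map with trace $\bh$ such that $\|\nabla\bd\|_2^2+\|\bh_E\|_{H^2}^2\le C_0$, and $m\ge1+\|\zeta\|_2$. Its Hopf differential is $\Phi=2(S_{11}-iS_{12})$.

\begin{lemma}\label{hopf}
We have $\int_\Gamma|\nabla\bd|^2+\|\Phi\|_{L^{2,\infty}}\le Cm$. Moreover, $\nabla\bd=G_1+G_2$ with $\|G_1\|_{L^{2,1}}\le C$ and $\|G_2\|_4\le Cm^{1/2}$.
\end{lemma}

\begin{proof}
Test $\Div S=\zeta\cdot J$ with a smooth extension of $\bn$. On $\Gamma$ we have $2S\bn\cdot\bn=|\partial_\bn\bd|^2-|\partial_\Gamma\bh|^2$, where $\partial_\Gamma$ is the tangential derivative. This bounds the boundary integral. Since $|\bar\partial\Phi|\le|\Div S|$, the $\bar\partial$-derivative of $\Phi1_\Omega$ is a measure on $\mathbb R^2$ of mass at most $Cm$. The function $\Phi1_\Omega$ is the convolution of this measure with $1/(\pi z)\in L^{2,\infty}$, which proves the bound on $\Phi$.

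Let $\Delta\alpha=\zeta$ with $\alpha|_\Gamma=0$. Then $\|\nabla\alpha\|_2\le C$ and $\|\alpha\|_{H^2}\le Cm$, so $\|\nabla\alpha\|_4\le Cm^{1/2}$. The field $J-\nabla\alpha$ is solenoidal. Hence it equals $\nabla^\perp\beta+F$ with $\|\nabla\beta\|_2+\|F\|_\infty\le C$, where $F$ is a combination of the fields $\nabla\log|x-p|$, with one point $p$ in each hole of $\Omega$. By \eqref{alg},
$$\Delta\bd=\nabla_k^\perp\beta\times\partial_k\bd+\Div\big((\nabla\alpha+F)\times\bd\big).$$
Recall that the $H^1_0$ solution of $\Delta f=\nabla^\perp a\cdot\nabla b$ satisfies $\|\nabla f\|_{L^{2,1}}\le C\|\nabla a\|_2\|\nabla b\|_2$ (see \cite{CLMS} and \cite[Section 3.4]{Helein}). Applied to the first term, this gives $G_1$. The $W^{1,4}$ estimate for the second term, with boundary value $\bh$, gives $G_2$.
\end{proof}

The next estimate is standard (compare \cite{Struwe,DT}).

\begin{lemma}\label{eps}
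Let $x\in\overline\Omega$, and let $\varepsilon$ and $r$ be sufficiently small. If $\|\nabla\bd\|_{L^2(\Omega_{2r}(x))}\le\varepsilon$, then
$$r\|\nabla^2\bd\|_{L^2(\Omega_r(x))}+\operatorname*{osc}_{\Omega_r(x)}\bd\le C(\varepsilon+r^{1/2}+rm).$$
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(B_{3r/2}(x))$ be a standard cut-off function of $B_r(x)$. Let $c$ be the mean of $\bd-\bh_E$ over $B_{3r/2}(x)$ if this ball lies in $\Omega$, and $c=0$ otherwise. Apply the $H^2$ estimate to $\chi(\bd-\bh_E-c)$. By Poincar\'e's inequality and $\|\nabla\bh_E\|_{L^2(\Omega_{2r})}\le Cr^{1/2}$,
$$\|\chi\nabla^2\bd\|_2\le C\big(m+\|\chi|\nabla\bd|^2\|_2+(\varepsilon+r^{1/2})/r\big).$$
Since $W^{1,1}\subset L^2$, the middle term is at most $C\varepsilon\|\chi\nabla^2\bd\|_2+C\varepsilon^2/r$, and can be absorbed. Sobolev's inequality then bounds the oscillation.
\end{proof}

We fix $\varepsilon_0>0$ so small that Lemma \ref{eps} applies with $C\varepsilon_0\le\frac1{100}$, and that the absorptions in Lemma \ref{removal} below are valid.

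\begin{lemma}\label{quant}
For $\Lambda\ge m$, put $O=\{|\nabla\bd|>\Lambda\}$ and $\theta=m/\Lambda+\Lambda^2|O|$. For every $\varrho\in C^\infty(\overline\Omega,[0,1])$,
$$\dist\Big(\int_O\varrho|\nabla\bd|^2,\,8\pi\mathbb Z\Big)\le C\Big(\theta^{\frac12}+\frac{\|\nabla\varrho\|_\infty}\Lambda+\int_{O\cap\{0<\varrho<1\}}|\nabla\bd|^2\Big).$$
\end{lemma}

\begin{proof}
We may assume that $\bd$ is smooth. Indeed, we can approximate in $H^2$ when $\{|\nabla\bd|=\Lambda\}$ is a null set, and reach the other levels from above. Note that $\theta\le C$.

\emph{Step 1: separation of the two orientations.} For a field $Y$ tangent to $\mathbb S^2$ along $\bd$, put $\mathcal JY=\bd\times Y$, and let $\mathsf D_kY$ be the tangential part of $\partial_kY$. The operators $\mathcal J$ and $\mathsf D_k$ commute. With $\mathcal A=\bd\cdot(\partial_1\bd\times\partial_2\bd)$ and $\psi_\pm=\partial_1\bd\mp\mathcal J\partial_2\bd$, we have
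$$|\psi_\pm|^2=|\nabla\bd|^2\pm2\mathcal A,\qquad|\psi_+||\psi_-|=|\Phi|,\qquad(\mathsf D_1\pm\mathcal J\mathsf D_2)\psi_\pm=\tau.$$
Let $X_k$ be the tangential part of $\partial_k(\bd-\bh_E)$, and set
$$\lambda=(\Lambda^2+|\nabla\bh_E|^2)^{\frac12},\qquad Y_\pm=\lambda^{-1}(X_1\mp\mathcal JX_2).$$
Then $|\psi_\pm-\lambda Y_\pm|\le\sqrt2\lambda$, and
\begin{equation}\label{dbar}
\frac{|(\mathsf D_1\pm\mathcal J\mathsf D_2)Y_\pm|}{1+|Y_\pm|^2}\le\frac C\Lambda(|\tau|+|\nabla^2\bh_E|)+C|\nabla\bd|.
\end{equation}
For any tangent field $Y$, put $\gamma_k(Y)=\mathcal JY\cdot\mathsf D_kY/(1+|Y|^2)$. Direct computation, using $|[\mathsf D_1,\mathsf D_2]Y|=|\mathcal A||Y|$, gives
\begin{align*}
|\mathsf DY|^2&=|(\mathsf D_1\pm\mathcal J\mathsf D_2)Y|^2\pm2\mathcal J\mathsf D_1Y\cdot\mathsf D_2Y,\\
\partial_1\gamma_2-\partial_2\gamma_1&=\frac{2\mathcal J\mathsf D_1Y\cdot\mathsf D_2Y}{(1+|Y|^2)^2}+O(|\mathcal A|).
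\end{align*}
By \eqref{dbar} and Stokes' theorem,
$$\sum_\pm\int_\Omega\frac{|\mathsf DY_\pm|^2}{(1+|Y_\pm|^2)^2}\le C+\int_\Gamma\big(\gamma_k(Y_+)-\gamma_k(Y_-)\big)\,dx_k.$$
On $\Gamma$, write $\bn=(\cos\vartheta,\sin\vartheta)$. As $\bd-\bh_E$ vanishes there, we have $Y_\pm=(\cos\vartheta\mp\sin\vartheta\,\mathcal J)Y_0$ for a single field $Y_0$. The boundary integrand therefore equals $-2|Y_0|^2(1+|Y_0|^2)^{-1}d\vartheta$, and the right side is at most $C$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,3]$ and $\chi=1$ on $[4,\infty)$. Put $\phi_\pm=\chi(|Y_\pm|)$. We have shown that $\|\nabla\phi_\pm\|_2\le C$. Where $\phi_\pm>0$, we have $\sqrt2|\nabla\bd|\ge|\psi_\pm|>\sqrt2\Lambda$, so $\{\phi_\pm>0\}\subset O$. Where $\phi_\pm<1$, we have $|\psi_\pm|\le6\lambda$. Since $|O|\le C\Lambda^{-2}$, Lemma \ref{hopf} gives
\begin{align*}
\int_{O\cap\{\phi_\pm<1\}}|\psi_\pm|^2&\le C\Lambda^2|O|+C|O|^{\frac12}\le C\theta,\\
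\int_{\{\phi_\pm>0\}}|\psi_\mp|^2&\le\frac C\Lambda\int_O|\Phi||\nabla\bd|\le\frac{Cm}\Lambda\big(1+m^{\frac12}|O|^{\frac14}\big)\le C\theta.
\end{align*}
Consequently $\int_{\{0<\phi_\pm<1\}}|\nabla\bd|^2\le C\theta$, and
\begin{equation}\label{pm}
\int_O\varrho|\nabla\bd|^2=2\int_\Omega\varrho\phi_+\mathcal A-2\int_\Omega\varrho\phi_-\mathcal A+O(\theta).
\end{equation}

\emph{Step 2: integrality.} Let $\phi=\varrho\phi_\pm$. For regular values $p\in\mathbb S^2$, put $g(p)=\sum_{\bd(x)=p}\phi(x)\operatorname{sgn}\mathcal A(x)$. By the area formula, $\int_{\mathbb S^2}g=\int_\Omega\phi\mathcal A$, and for any smooth one-form $\omega$ on $\mathbb S^2$,
$$\int_{\mathbb S^2}g\,d\omega=\int_\Gamma\phi\,\bd^*\omega-\int_\Omega d\phi\wedge\bd^*\omega.$$
Thus the total variation of $g$ is at most
$$\int_\Gamma\phi|\nabla\bd|+\int_\Omega|\nabla\phi||\nabla\bd|\le C\frac m\Lambda+C\theta^{\frac12}+C\frac{\|\nabla\varrho\|_\infty}\Lambda.$$
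Also, $g$ is integer valued outside $\bd(\{0<\phi<1\})$. This set has area at most $C\theta+\int_{O\cap\{0<\varrho<1\}}|\nabla\bd|^2$. By Poincar\'e's inequality in $BV(\mathbb S^2)$, the distance from the mean of $g$ to $\mathbb Z$ is at most $C$ times the sum of these two bounds. Now use \eqref{pm}.
\end{proof}

\subsection{Localization of the kinetic energy}

\begin{lemma}\label{loc}
For $\phi\in C^\infty(\overline\Omega)$ there is a bounded self-adjoint operator $\mathcal T$ on $\bH$ such that $\mathcal T-\mathbb P\phi$ is compact, $\mathcal T\bV\subset\bV$, and
$$\|\nabla\mathcal Tf\|_2+\|\mathcal Tf-\phi f\|_\infty\le C_\phi\|\nabla f\|_2,\qquad f\in\bV.$$
\end{lemma}

\begin{proof}
For $f\in\bH$, let $Rf\in H^1_0$ be the solution of the stationary Stokes problem with zero force and divergence $f\cdot\nabla\phi$. By the estimates in \cite[Chapter I, \S2]{Temam}, $R$ is bounded from $\bH$ to $H^1_0$ and from $\bV$ to $W^{1,4}\subset L^\infty$. For $f\in\bV$ we have $\phi f-Rf\in\bV$.

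Let $\mathcal K=\mathbb PR$. Integration by parts gives $\mathcal K^*g=-\mathbb P(q\nabla\phi)$, where $q\in H^1$ is the pressure of the Stokes problem with force $g$. So both $\mathcal K$ and $\mathcal K^*$ are bounded from $\bH$ to $H^1\cap\bH$. Put $e_1=\Pi_2$ and $e_j=\Pi_{2^j}-\Pi_{2^{j-1}}$ for $j\ge2$. By \eqref{frac}, $\|e_j\mathcal Ke_k\|\le C_\phi2^{-\max(j,k)/3}$. Hence
$$\mathcal K_1=\sum_{j\le k}e_j\mathcal Ke_k,\qquad\mathcal K_2=\sum_{j>k}e_j\mathcal Ke_k$$
are compact, and $\|e_j\mathcal K_1f\|_2+\|e_j\mathcal K_2^*f\|_2\le C_\phi2^{-4j/3}\|\nabla f\|_2$ for $f\in\bV$. By \eqref{bern}, $\mathcal K_1$ and $\mathcal K_2^*$ are bounded from $\bV$ to $\bV\cap L^\infty$. Take $\mathcal T=\mathbb P\phi-\mathcal K_2-\mathcal K_2^*$. On $\bV$ this operator equals $(\phi-R)+\mathcal K_1-\mathcal K_2^*$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We use that $\bu\in L^1_tL^\infty_x$. This is Theorem \ref{velocity}, whose proof does not depend on the present subsection. Only the times $t_*=T_i$ need attention. Write $(\bu_*,\bd_*)=(\bu,\bd)(t_*)$.

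\medskip\noindent\emph{Step 1: the energy measures converge.} Let $\phi\in C^\infty(\overline\Omega)$, with $\mathcal T$ as in Lemma \ref{loc}. On $I$ we have
\begin{align*}
\frac12\frac d{dt}\int_\Omega\phi|\nabla\bd|^2={}&-\int_\Omega\phi|\tau|^2+\la\zeta,\phi\bu\cdot J\ra+\int_\Gamma\phi\,\partial_\bn\bd\cdot\partial_t\bh\\
&-\la\nabla\phi\cdot\nabla\bd,\tau-\bu\cdot\nabla\bd\ra,\\
\frac12\frac d{dt}\la\mathcal T\bu,\bu\ra={}&-\la\nabla\bu,\nabla\mathcal T\bu\ra+\la\bu\otimes\bu,\nabla\mathcal T\bu\ra-\la\zeta,\mathcal T\bu\cdot J\ra.
\end{align*}
By Lemmas \ref{hopf} and \ref{loc}, the sum of the right sides is bounded in absolute value by $C_\phi(m^2+\|\bu\|_\infty)\in L^1(I)$. The difference $\la\mathcal T\bu,\bu\ra-\int\phi|\bu|^2$ converges as $t\uparrow t_*$, by compactness and weak continuity. So the left side of \eqref{measure} has a limit, and it suffices to identify this limit along one sequence.

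\medskip\noindent\emph{Step 2: choice of the sequence.} Since $m\in L^2(I)$, there are $t^n\uparrow t_*$ with $m_n\delta_n\to0$, where $m_n=m(t^n)$ and $\delta_n=(t_*-t^n)^{1/2}$. A subscript $n$ denotes evaluation at $t^n$. We have $\int_0^\infty\Lambda|\{|\nabla\bd_n|>\Lambda\}|\,d\Lambda\le C$. So we can choose $\Lambda_n$, with $O_n=\{|\nabla\bd_n|>\Lambda_n\}$, such that
$$m_n/\Lambda_n\to0,\qquad\Lambda_n\delta_n\to0,\qquad\Lambda_n^2|O_n|\to0.$$
By Lemma \ref{energy},
$$\|\bu_n-\bu_*\|_2\le m_n/\Lambda_n+C\Lambda_n\delta_n+\|\bu_*-\Pi_{\Lambda_n}\bu_*\|_2\to0.$$

Let $\bw_n=(\bd-\bh_E)(t^n)-(\bd-\bh_E)(t_*)$, so that $\bw_n\rightharpoonup0$ in $H^1_0$. We have $\|\bu\cdot\nabla\bd\|_1\le C$, so the equation for $\bd$ and \eqref{split} give $\|\bw_n\|_2\le C\delta_n$. Following the device of \cite{BM}, let $\bw_n^\epsilon$ be the componentwise truncation of $\bw_n$ at height $\epsilon$. Then
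\begin{align*}
\int_{\{|\bw_n|\le\epsilon\}}|\nabla\bw_n|^2&\le\la\nabla\bd_n-\nabla\bd_*,\nabla\bw_n^\epsilon\ra\\
&\le C\epsilon+Cm_n\delta_n-\la\nabla\bd_*,\nabla\bw_n^\epsilon\ra=C\epsilon+o(1).
\end{align*}
On the other hand, $\Lambda_n^2|\{|\bw_n|>\epsilon\}|\le C\Lambda_n^2\delta_n^2/\epsilon^2\to0$. Since $\epsilon$ is arbitrary, $1_{\Omega\setminus O_n}\nabla\bd_n\to\nabla\bd_*$ in $L^2$. Therefore the limit in Step 1 is
$$(|\bu_*|^2+|\nabla\bd_*|^2)\,dx+\mathfrak m,\qquad\mathfrak m=\lim_{n\to\infty}1_{O_n}|\nabla\bd_n|^2dx.$$

\medskip\noindent\emph{Step 3: the defect measure.} Let $B$ be a ball with $\mathfrak m(\partial B)=0$. Apply Lemma \ref{quant} to $\bd_n$ and $\Lambda_n$, with $\varrho=1$ on $B$. Let $n\to\infty$, and then shrink the support of $\varrho$ to $\overline B$. We get $\mathfrak m(B)\in8\pi\mathbb Z$. So every $x\in\overline\Omega$ has a neighborhood of measure $\mathfrak m(\{x\})\in8\pi\mathbb Z$. By compactness, $\mathfrak m$ is a finite sum of atoms with masses in $8\pi\mathbb N$.

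If $x$ is not an atom, then for a small $r$, Lemma \ref{eps} applies on $\Omega_{2r}(x)$ at almost every time near $t_*$. As $m\in L^2$, the point $(x,t_*)$ is regular. Conversely, let $(x,t_*)$ be regular. Near this point $|\nabla\bd|^2=-\bd\cdot\Delta\bd$ is square integrable, and hence so is $\partial_t\bd$. For a cut-off function $\chi$ supported near $x$, the map $\chi(\bd-\bh_E)$ is then continuous in $H^1$ up to $t_*$. So $x$ is not an atom.

This proves the finiteness of the singular set and \eqref{measure}. Finally, \eqref{balance} follows from \eqref{en} and \eqref{measure}, and the bounds on $\ell$ follow from \eqref{balance} and Lemma \ref{energy}. \qed

\section{Estimate of the velocity field}

In this section we prove the estimate used above.

\begin{theorem}\label{velocity}
Assume \eqref{data}, and let $(\bu,\bd)$ be an almost regular solution. For every $q>0$ there is a constant $C_q$ such that
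\begin{equation}\label{decay}
\int_0^T\|\nabla(\bu-\Pi_\sigma\bu)\|_2\,dt\le C_q(\log\sigma)^{-q},\qquad\sigma\ge2.
\end{equation}
Consequently, $\bu\in L^p(0,T;L^\infty(\Omega))$ for every $1\le p<2$.
\end{theorem}

It suffices to work on one interval $I$. Throughout, $\mu$ is larger than a constant depending only on $\Omega$, $T$ and $C_0$. Define
\begin{align*}
G(\mu)&=\Big\{t\in I:\ m(t)\le\mu,\ \ \int_{I\cap(t-\rho,t+\rho)}m^2\le2\rho\mu^2\ \ \forall\rho>0\Big\},\\
Z(\mu,K)&=\Big\{t\in I:\ \int_{\{\mu<|\nabla\bd(t)|\le\mu^K\}}|\nabla\bd(t)|^2\le\varepsilon_0^2\Big\}.
\end{align*}
Informally, at a time in $Z(\mu,K)$ no bubble has size between $\mu^{-K}$ and $\mu^{-1}$.

\subsection{Removal of small bubbles}

\begin{lemma}\label{removal}
Let $K\ge100$, $t\in G(\mu)\cap Z(\mu,K)$ and $\kappa=\mu^{-K/7}$. There is a map $\bb\in W^{2,3/2}(\Omega,\mathbb R^3)$ with $\bb|_\Gamma=\bh(t)$ and $\|\bb\|_{W^{2,3/2}}\le C\mu^4$ such that, at time $t$,
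\begin{equation}\label{bg}
\|\bd-\bb\|_3+\big\|\Delta\bb-\tau+|\nabla\bb|^2\bd\big\|_1+\dist\big(E(\bd)-E(\bb),4\pi\mathbb Z\big)\le\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Write $J=J'+J''$, where $J'$ is the restriction of $J$ to $\{|\nabla\bd|\le\mu^K\}$. By H\"older's and Chebyshev's inequalities, $\|J''\|_{6/5}\le C\mu^{-2K/3}$. Let $\mathcal L=\Delta-\mu^4$ and $X=W^{2,3/2}\cap W_0^{1,3/2}$. Recall that $W^{2,3/2}\subset W^{1,6}\subset L^\infty$. For $f\in X$, the resolvent estimate for the Dirichlet Laplacian and the definition of $Z(\mu,K)$ give
\begin{gather}
\|f\|_{W^{2,3/2}}+\mu^2\|f\|_{W^{1,3/2}}\le C\|\mathcal Lf\|_{3/2},\label{res}\\
\||J'||\nabla f|\|_{3/2}\le\mu\|\nabla f\|_{3/2}+\varepsilon_0\|\nabla f\|_6\le C(\mu^{-1}+\varepsilon_0)\|\mathcal Lf\|_{3/2}.\label{small}
\end{gather}
A Neumann series therefore solves the linear problem
$$\mathcal L\bb=\tau-\mu^4\bd+J_k'\times\partial_k\bb,\qquad\bb-\bh_E\in X,$$
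with $\|\bb\|_{W^{2,3/2}}\le C\mu^4$. By \eqref{alg}, $\bw=\bd-\bb\in X$ satisfies
\begin{equation}\label{weq}
\mathcal L\bw=\partial_k(J_k\times\bw)-\zeta\times\bw+J_k''\times\partial_k\bb.
\end{equation}
Test this with $f\in X$ such that $\|\mathcal Lf\|_{3/2}=1$ and $\la\bw,\mathcal Lf\ra=\|\bw\|_3$. By \eqref{res}, $\|f\|_6\le C\mu^{-2}$. Using \eqref{small} as well, we obtain
$$\|\bw\|_3\le C(\mu^{-1}+\varepsilon_0)\|\bw\|_3+C\|J''\|_{6/5}\big(\|\bw\|_\infty+\|\nabla\bb\|_6\big).$$
Thus $\|\bw\|_3\le C\mu^{4-2K/3}$. As $L^1\subset W^{-1,6/5}$, \eqref{weq} then yields $\|\nabla\bw\|_{6/5}\le C\mu^{8-2K/3}$.

Next, $\bd\cdot\nabla\bb=-\bd\cdot\nabla\bw$, and so
$$\big|J_k\times\partial_k\bb+|\nabla\bb|^2\bd\big|\le C|\nabla\bw||\nabla\bb|.$$
Since $\Delta\bb=\tau-\mu^4\bw+(J_k-J_k'')\times\partial_k\bb$, the second term in \eqref{bg} is at most $C\mu^{12-2K/3}$.

Finally, apply Lemma \ref{quant} with $\varrho=1$ and $\Lambda=\mu^{K/3}$. We have
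$$\Lambda^2|O|\le C\Lambda^{\frac45}\|\nabla\bw\|_{6/5}^{6/5}+C\Lambda^{-4}\|\nabla\bb\|_6^6\le C\mu^{1-K/3}.$$
Hence $\int_O|\nabla\bd|^2$ is within $C\mu^{1/2-K/6}$ of $8\pi\mathbb Z$. Also,
\begin{align*}
\Big|\int_{\Omega\setminus O}|\nabla\bd|^2-\int_\Omega|\nabla\bb|^2\Big|&\le C\|\nabla\bw\|_{6/5}(\Lambda+\|\nabla\bb\|_6)+\|\nabla\bb\|_6^2|O|^{\frac23}\\
&\le C\mu^{8-K/3}.
\end{align*}
For $K\ge100$, each of these errors is at most $C\kappa/\mu$.
\end{proof}

\subsection{Dissipation at high frequencies}
Let $D(t)=(\zeta(t),A^{1/2}\bu(t))\in L^2\times\bH$, so that $\|D\|_2^2$ is the dissipation in \eqref{en}. The projections $\Pi_\sigma$ act on both components. For integers $k\ge1$, set
\begin{gather*}
\nu_k=\mu^{20k},\qquad s_k=\mu^{-20k-10},\\
H_k=\|D-\Pi_{\nu_k}D\|_2^2,\qquad B_k=\|\Pi_{\nu_{k+1}}D-\Pi_{\nu_k}D\|_2^2.
\end{gather*}
In this subsection we assume $700k\le K\le\mu$ and write $s=s_k$. Then $\kappa\le s^3$ and $\log(1/s)\le\mu^2$. Subscripts $1,2$ on $\bu,\bd,\bh,\zeta,\tau,D$ denote evaluation at the times $t_1,t_2$.

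\begin{lemma}\label{persist}
Let $t_1\in G(\mu)$, and let $t\in I$ satisfy $|t-t_1|\le s^2$ and $m(t)<\infty$. Then, at time $t$,
\begin{gather}
\|\bd-\bd_1\|_2+\|\bh_E-\bh_E(t_1)\|_{H^2}\le C\mu^2s^2,\qquad\|\bu-\bu_1\|_2\le Cs(\mu+m),\label{close}\\
\|\Pi_\sigma(D-D_1)\|_2\le C\mu^2\sigma^2s^2\qquad\text{for all }\sigma\ge2.\label{low}
\end{gather}
\end{lemma}

\begin{proof}
We have $|\int_{t_1}^tm|\le2\mu s^2$, which bounds the change of $\bh_E$. The estimates for $\bu$ and $\Pi_\sigma A^{1/2}\bu$ follow from $\|\Pi_\sigma\partial_t\bu\|_2\le C\sigma m$, the former with $\sigma=1/s$. For $\sigma=s^{-2}$, \eqref{bern} gives
$$\|\tau-(\Pi_\sigma\bu)\cdot\nabla\bd\|_2\le C\mu m,\qquad\|(\bu-\Pi_\sigma\bu)\cdot\nabla\bd\|_1\le Cs^2m.$$
Integrating in time and using \eqref{split}, we get the estimate for $\bd$.

For $\zeta$, we use the identity
$$J_i(t)-J_i(t_1)=\partial_i(\bd_1\times\bd)+(\bd-\bd_1)\times\partial_i(\bd+\bd_1).$$
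If $\eta=\Pi_\sigma\eta$ and $\|\eta\|_2=1$, it shows that $\la\zeta-\zeta_1,\eta\ra$ equals
$$\la\bd_1\times\bd,\Delta\eta\ra-\int_\Gamma(\bh_1\times\bh)\cdot\partial_\bn\eta-\la(\bd-\bd_1)\times\partial_i(\bd+\bd_1),\partial_i\eta\ra.$$
Since $\|\Delta\eta\|_2+\|\nabla\eta\|_\infty\le C\sigma^2$, \eqref{low} follows from \eqref{close}.
\end{proof}

The next lemma is the main step. Note that it assumes no bound on the size or the position of the bubbles between $t_1$ and $t_2$.

\begin{lemma}\label{window}
There is an absolute constant $k_0$ with the following property. If $k\ge k_0$, and $t_1,t_2\in G(\mu)\cap Z(\mu,K)$ satisfy $0\le t_2-t_1\le s_k^2$, then
\begin{equation}\label{win}
\int_{t_1}^{t_2}H_k\,dt\le s_k^2\big(B_k(t_1)+\mu^{-3}\big).
\end{equation}
\end{lemma}

\begin{proof}
We write $X\lesssim Y$ if $|X|\le C\mu^cY$ with an absolute exponent $c$. By taking $k_0$ large, we ensure that any quantity below which is $\lesssim s^{1/10}$ is at most $\mu^{-10}$. Put
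$$\nu'=\nu_{k+1}=\mu^{10}/s,\qquad\xi=\Pi_{\nu'}\zeta_1,\qquad\bv=\Pi_{\nu'}\bu_1.$$
By \eqref{bern}, \eqref{close} and interpolation, for a.e. $t\in[t_1,t_2]$,
\begin{equation}\label{sizes}
\begin{gathered}
\|\xi\|_2+\|\nabla\bv\|_2+\|\bv\|_\infty\lesssim1,\qquad\|\xi\|_4\lesssim s^{-\frac12},\\
\|\xi\|_\infty+\|\nabla\bv\|_\infty\lesssim s^{-1},\qquad\|\bu-\bv\|_4\lesssim s^{\frac12}m,\qquad\|\bd-\bd_1\|_3\lesssim s^{\frac43}.
\end{gathered}
\end{equation}
Let $\bb$ and $\bb_2$ be given by Lemma \ref{removal} at the times $t_1$ and $t_2$, and put $\by=\bb_2-\bb$.

\medskip\noindent\emph{Step 1: the small bubbles cancel.} By \eqref{en} and \eqref{close}, $E(\bd_1)-E(\bd_2)\lesssim s$. We have $\|\by\|_2\lesssim s^2$ and $\|\by\|_{H^{5/3}}\le C\|\by\|_{W^{2,3/2}}\lesssim1$. Hence $E(\bb)-E(\bb_2)\lesssim\|\nabla\by\|_2\lesssim s^{4/5}$. So the multiples of $4\pi$ in \eqref{bg} at the two times coincide, and
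\begin{align*}
E(\bd_1)-E(\bd_2)&\le E(\bb)-E(\bb_2)+2\kappa\\
&=\la\Delta\bb,\by\ra-\int_\Gamma\partial_\bn\bb\cdot(\bh_2-\bh_1)-\tfrac12\|\nabla\by\|_2^2+2\kappa.
\end{align*}
By \eqref{bg}, up to an error $\lesssim s^3$, the term $\la\Delta\bb,\by\ra$ equals
$$\la\zeta_1,\bd_1\times\by\ra-\int_\Omega|\nabla\bb|^2\bd_1\cdot(\bd_2-\bd_1).$$
Since $\bd_1\cdot(\bd_2-\bd_1)=-\frac12|\bd_2-\bd_1|^2$, the last integral is $\lesssim s^{8/3}$. Again up to an error $\lesssim s^3$,
$$\la\zeta_1,\bd_1\times\by\ra=\la\xi,\bd_1\times\bd_2\ra+\la\zeta_1-\xi,\bb\times\by\ra.$$
Write $\by=\by_0+\by'$ with $\by'=\bh_E(t_2)-\bh_E(t_1)$. Then $\by_0\in H^1_0$ and $\|\nabla\by_0\|_2\le\|\nabla\by\|_2$, so
$$|\la\zeta_1-\xi,\bb\times\by_0\ra|\le\frac\mu{\nu'}\|\nabla(\bb\times\by_0)\|_2\le C\mu^{-5}s\|\nabla\by\|_2\le\tfrac12\|\nabla\by\|_2^2+C\mu^{-10}s^2.$$
By \eqref{frac} and \eqref{close}, $\la\zeta_1-\xi,\bb\times\by'\ra\lesssim s^{7/3}$. Altogether,
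\begin{equation}\label{elastic}
E(\bd_1)-E(\bd_2)\le\int_{t_1}^{t_2}\Big(\la\xi,\bd_1\times\partial_t\bd\ra-\int_\Gamma\partial_\bn\bb\cdot\partial_t\bh\Big)dt+C\mu^{-10}s^2.
\end{equation}
For the kinetic energy we have
\begin{equation}\label{kinetic}
\tfrac12\|\bu_1\|_2^2-\tfrac12\|\bu_2\|_2^2\le\tfrac12\|\bu_1-\bv\|_2^2-\int_{t_1}^{t_2}\la\partial_t\bu,\bv\ra\,dt,
\end{equation}
and $\|\bu_1-\bv\|_2\le\mu^{-9}s$. Insert \eqref{elastic} and \eqref{kinetic} into \eqref{en}, and use \eqref{deq} and \eqref{ueq}. This gives
\begin{equation}\label{key}
\int_{t_1}^{t_2}\la D,D-\Pi_{\nu'}D_1\ra\,dt\le\int_{t_1}^{t_2}(R_1+R_2+R_3)\,dt+C\mu^{-10}s^2,
\end{equation}
where
\begin{gather*}
R_1=\la\bu\cdot\nabla\bu,\bv\ra+\la\xi,(\bd_1-\bd)\times\partial_t\bd\ra,\\
R_2=\la\zeta,\bv\cdot J\ra-\la\xi,\bu\cdot J\ra,\qquad R_3=\int_\Gamma\partial_\bn(\bd-\bb)\cdot\partial_t\bh.
\end{gather*}
We claim that, for a.e. $t\in[t_1,t_2]$,
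\begin{equation}\label{claim}
|R_1|+|R_2|+|R_3|\lesssim s^{\frac1{10}}m^2.
\end{equation}
For $R_1$, this follows from $\la\bu\cdot\nabla\bu,\bv\ra=-\la\bu\cdot\nabla\bv,\bu-\bv\ra$, \eqref{sizes} and $\|\partial_t\bd\|_{3/2}\le Cm$. If $m\ge1/s$, then \eqref{sizes} and Lemma \ref{hopf} give $R_2\lesssim s^{-1/2}m$ and $R_3\lesssim m^{3/2}$. Both bounds are at most $s^{1/2}m^2$. So in Steps 2--4 we fix a time at which $m\le1/s$.

\medskip\noindent\emph{Step 2: $\bd$ is close to $\bb$ outside a few balls.} Let $r=s^{6/5}$, and let $\Sigma$ be the set of $x\in\overline\Omega$ with $\|\nabla\bd\|_{L^2(\Omega_{2r}(x))}>\varepsilon_0$. This set is covered by at most $C$ balls of radius $4r$. Put
$$\chi=\min\{1,\dist(\cdot,\Sigma)/r\},\qquad\chi'=\min\{1,(\dist(\cdot,\Sigma)/r-1)_+\},$$
and $N=\{\chi'<1\}$. Then $|N|\le Cr^2$, and $\chi=1$ wherever $\chi'>0$.

Let $\bb'=\bb+\bh_E-\bh_E(t_1)$ and $\bw=\bd-\bb'\in H^1_0$. Then $\|\bw\|_2\lesssim s^2$ and $\|\bw\|_3\lesssim s^{4/3}$. Since $rm\le s^{1/5}$, Lemma \ref{eps} gives, for $x\notin\Sigma$,
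$$|\bw(x)|\le\operatorname*{osc}_{\Omega_r(x)}\bd+\operatorname*{osc}_{\Omega_r(x)}\bb'+C\|\bw\|_2/r\le\tfrac1{16}.$$
Test $\Delta\bw=\tau-|\nabla\bd|^2\bd-\Delta\bb$ with $\chi^2\bw$, and use $|\nabla\bd|^2\le2|\nabla\bw|^2+2|\nabla\bb'|^2$. The term $2\int\chi^2|\bw||\nabla\bw|^2$ is absorbed, and we obtain
$$\int_\Omega\chi^2|\nabla\bw|^2\lesssim r^{-2}\|\bw\|_2^2+m\|\bw\|_2+\|\bw\|_3\lesssim s^{\frac43}m.$$
Let $\widetilde J=\bb\times\nabla\bb$, so that $\|\widetilde J\|_{W^{1,3/2}}+\|\widetilde J\|_6\lesssim1$. As $J-\widetilde J=\bd\times\nabla(\bd-\bb)+(\bd-\bb)\times\nabla\bb$, we conclude that
\begin{equation}\label{outside}
\int_{\{\chi=1\}}\big(|\nabla(\bd-\bb)|^2+|J-\widetilde J|^2\big)\lesssim s^{\frac43}m,\qquad\int_N\big(|\nabla\bb|^2+|\widetilde J|^2\big)\lesssim r^{\frac43}.
\end{equation}

\medskip\noindent\emph{Step 3: estimate of $R_2$.} We first show that the bubbles exert almost no force on the fluid. By \eqref{alg}, Lemma \ref{hopf} and \eqref{outside},
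\begin{align*}
\la\zeta,(1-\chi')\bv\cdot J\ra&=-\int_\Omega S:\nabla\big((1-\chi')\bv\big)\\
&\lesssim s^{-1}\int_N|\Phi|+r^{-1}\int_{N\cap\{\chi=1\}}|\nabla\bd|^2\\
&\lesssim s^{-1}rm+r^{-1}\big(s^{\frac43}m+r^{\frac43}\big)\lesssim s^{\frac2{15}}m.
\end{align*}
Also by \eqref{outside}, $\la\zeta,\bv\cdot(\chi'J-\widetilde J)\ra\lesssim s^{2/3}m^2$. Splitting $\Omega$ into $\Omega\setminus N$ and $N$, we get
$$\la\xi,\bu\cdot(J-\widetilde J)\ra\lesssim\|\xi\|_4\|\bu\|_4\,s^{\frac23}m+\|\xi\|_\infty\|\bu\|_{24}|N|^{\frac{11}{24}}\lesssim s^{\frac1{10}}m^2.$$
We may therefore replace $J$ by $\widetilde J$ in $R_2$. What remains is
$$\la\zeta-\xi,\bv\cdot\widetilde J\ra-\la\xi,(\bu-\bv)\cdot\widetilde J\ra.$$
The second term is $\lesssim s^{1/2}m$ by \eqref{sizes}. For the first, take $\sigma=s^{-1/2}$. By \eqref{low}, $\|\Pi_\sigma(\zeta-\xi)\|_2\lesssim s$. Since $\|\bv\cdot\widetilde J\|_{W^{1,3/2}}\lesssim1$, \eqref{frac} gives $\|(1-\Pi_\sigma)(\bv\cdot\widetilde J)\|_2\lesssim s^{1/6}$. So the first term is $\lesssim s^{1/6}m$.

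\medskip\noindent\emph{Step 4: estimate of $R_3$.} By \eqref{outside} and H\"older's inequality on $N$, $\|J-\widetilde J\|_{3/2}\lesssim s^{2/5}m$. Let $\epsilon=s^{2/5}$ and
$$\eta=\big(1-\dist(\cdot,\Gamma)/\epsilon\big)_+\,\bh_E\times\partial_t\bh_E.$$
Then $\|\eta\|_3\le C\epsilon^{1/3}m$ and $\|\nabla\eta\|_3\le C\epsilon^{-2/3}m$. Hence
$$\int_\Gamma\bn_i(J_i-\widetilde J_i)\cdot\eta=\la\zeta-\Div\widetilde J,\eta\ra+\la J-\widetilde J,\nabla\eta\ra\lesssim s^{\frac2{15}}m^2.$$
On $\Gamma$ we have $\bn_iJ_i\cdot\eta=\partial_\bn\bd\cdot\partial_t\bh$, while
$$|\bn_i\widetilde J_i\cdot\eta-\partial_\bn\bb\cdot\partial_t\bh|\le C|\bh-\bh_1||\partial_\bn\bb||\partial_t\bh|.$$
The integral of the right side over $\Gamma$ is $\lesssim s^2m$. This proves \eqref{claim}.

\medskip\noindent\emph{Step 5: conclusion.} Since $\int_{t_1}^{t_2}m^2\le2\mu^2s^2$, the right side of \eqref{key} is at most $C\mu^{-10}s^2$. Split the integrand on the left at frequency $\nu_k$. By \eqref{low} and Young's inequality,
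$$\la D,D-\Pi_{\nu'}D_1\ra\ge-C\mu^{-18}m+\tfrac12H_k-\tfrac12B_k(t_1).$$
Integration over $[t_1,t_2]$ gives \eqref{win}.
\end{proof}

\subsection{Proof of Theorem \ref{velocity}}
Fix an integer $a\ge2$, and let $n$ be a large integer. Set
$$\mu_0=n^a,\qquad R=8a+1,\qquad K=700(k_0+8aRn),$$
so that $K\le\mu_0$. For $\mu\ge\mu_0$, put $Z=G(\mu_0)\cap Z(\mu,K)$. We first prove that
\begin{equation}\label{onZ}
\int_Z\|D-\Pi_{\mu^K}D\|_2\,dt\le C_a/\mu_0.
\end{equation}
For $1\le i\le8aR$, let the $i$-th \emph{block} be the set of integers $k$ with $k_0+(i-1)n\le k<k_0+in$. Let $b_i(t)$ be the minimum of $B_k(t)$ over this block. On $Z$ we have $b_i\le\mu_0^2$.

We use the following covering. Let $Y\subset Z$ be compact and nonempty, and suppose that an index $k(t)$ in one of the blocks is assigned to each $t\in Y$. Define
$$t_1=\min Y,\qquad\ell_j=s_{k(t_j)}^2,\qquad t_{j+1}=\min\big(Y\cap[t_j+\ell_j,\infty)\big),$$
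until $Y$ is exhausted. Put $t_j'=\max(Y\cap[t_j,t_j+\ell_j])$. The intervals $[t_j,t_j+\ell_j)$ are disjoint, the intervals $[t_j,t_j']$ cover $Y$, and \eqref{win} holds on each $[t_j,t_j']$ with $k=k(t_j)$.

\medskip\noindent\emph{Step 1: times at which some band is small.} Let $Y_0$ be the set of $t\in Z$ with $b_i(t)\le\mu_0^{-2}$ for some $i$. On $Y_0$, choose $k(t)$ with $B_{k(t)}(t)\le\mu_0^{-2}$. Apply the covering to compact subsets of $Y_0$. Since $\nu_{k(t)}\le\mu^K$, we get
$$\int_{Y_0}\|D-\Pi_{\mu^K}D\|_2^2\,dt\le2(T+1)\mu_0^{-2}.$$
By the Cauchy-Schwarz inequality, the contribution of $Y_0$ to \eqref{onZ} is at most $C/\mu_0$.

\medskip\noindent\emph{Step 2: the remaining times have small measure.} On $Z\setminus Y_0$, each $b_i$ lies in one of the $8a$ intervals
$$(\beta,n^{\frac12}\beta],\qquad\beta=\mu_0^{-2}n^{\frac j2},\quad0\le j<8a.$$
One of these intervals contains $b_i$ for at least $R$ values of $i$. Hence $Z\setminus Y_0$ is the union of at most $C_a$ sets of the form
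$$\big\{t\in Z:\ \beta<b_{i_l}(t)\le n^{\frac12}\beta\ \text{ for }1\le l\le R\big\},\qquad i_1<\dots<i_R.$$
Let $Y$ be a nonempty compact subset of one of them. Put
$$\rho_l=s_{k_0+i_ln}^2,\qquad U_l=\{t\in\mathbb R:\dist(t,Y)\le\rho_l\}.$$
The sum of $B_k$ over the block $i_l$ exceeds $n\beta$ on $Y$. Apply \eqref{low} with $k=k_0+i_ln$ and $\sigma=\nu_k$. The error is at most $C\mu^{-18}$, so this sum is at least $n\beta/2$ almost everywhere on $U_l\cap I$.

Fix $2\le l\le R-1$. Apply the covering to $Y$, choosing $k(t)$ to minimize $B_k(t)$ in the block $i_l$. The function $H_{k(t_j)}$ dominates the sum of $B_k$ over the block $i_{l+1}$. So \eqref{win} gives
$$\tfrac12n\beta\,\big|U_{l+1}\cap[t_j,t_j']\big|\le\ell_j\big(n^{\frac12}\beta+\mu^{-3}\big)\le2n^{\frac12}\beta\,\ell_j.$$
The set $U_{l+1}$ is covered by the intervals $[t_j-\rho_{l+1},t_j'+\rho_{l+1}]$, and $2\rho_{l+1}\le n^{-1/2}\ell_j$. Moreover $\ell_j\le\rho_{l-1}$, so the disjoint intervals $[t_j,t_j+\ell_j)$ lie in $U_{l-1}$. Therefore
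$$|U_{l+1}|\le5n^{-\frac12}\sum_j\ell_j\le5n^{-\frac12}|U_{l-1}|.$$
Using this for $l=2,4,\dots,8a$, we find $|Y|\le|U_R|\le5^{4a}(T+2)\mu_0^{-2}$. Thus $|Z\setminus Y_0|\le C_a\mu_0^{-2}$. Since $\|D\|_2\le\mu_0$ on $Z$, \eqref{onZ} follows.

\medskip\noindent\emph{Step 3: every time has a gap.} Fix an integer $M>C_0/\varepsilon_0^2$, and let $\mu_j=\mu_0^{K^j}$. The ranges $(\mu_j,\mu_j^K]$ are disjoint. So every $t\in I$ belongs to $Z(\mu_j,K)$ for some $0\le j<M$. By the weak $L^1$ bound for the maximal function of $m^2$, we have $|I\setminus G(\mu_0)|\le C\mu_0^{-2}$. Hence $\int_{I\setminus G(\mu_0)}m\le C/\mu_0$. Summing \eqref{onZ} over $\mu=\mu_j$, we obtain
$$\int_I\|D-\Pi_{\mu_M}D\|_2\,dt\le C_an^{-a}.$$
For large $n$ we have $\log\mu_M=aK^M\log n\le n^{M+1}$. Given a large $\sigma$, take $n=\lfloor(\log\sigma)^{1/(M+1)}\rfloor$, so that $\mu_M\le\sigma$. This proves \eqref{decay} with $q=a/(M+1)$. The integer $M$ does not depend on $a$, and $a$ is arbitrary, so \eqref{decay} holds for every $q$.

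\medskip\noindent\emph{Step 4: the supremum norm.} Let $\sigma_j=2^{2^j}$ and $g_j(t)=\|\nabla(\bu-\Pi_{\sigma_j}\bu)(t)\|_2$. By the last inequality in \eqref{bern},
$$\|\bu\|_\infty\le Cm+C\sum_{j\ge0}2^{j/2}g_j.$$
We have $\|g_j\|_{L^1(0,T)}\le C_q2^{-qj}$ and $\|g_j\|_{L^2(0,T)}\le C$. By interpolation, $\|g_j\|_{L^p(0,T)}\le C_q2^{-qj(2/p-1)}$. For $p<2$ and $q$ large, the series converges in $L^p(0,T)$. This proves Theorem \ref{velocity}, and with it Theorem \ref{main}. \qed

\end{document}
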